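# Impact of Higher Twist of Unknown $Q^2$ Dependence on the Polarized Gluon Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD fits to polarized DIS separate the gluon from higher twist by assuming how the latter depends on $Q^2$. We require only that the remainder of the twist expansion be analytic in $Q$ and bounded, and we find the best attainable accuracy for the third moment of the polarized gluon density at any fixed order in $\alpha_s$. For data at scales $Q_1,\dots,Q_m$ the allowed solutions are given exactly by one matrix inequality, and the error is governed by the sum of the scales. For data of accuracy $\epsilon$ in a fixed range of $Q^2$, the error is not proportional to $\epsilon$. Up to a power of $\ln\ln(1/\epsilon)$ it falls as $1/\ln^2(1/\epsilon)$, and we obtain its exact asymptotic constant. We also construct a higher twist term which hides a change of sign of the gluon polarization at all $x$ simultaneously, whether or not positivity is imposed.

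## I. Introduction

Since the EMC measurement [1] showed that quark helicities account for only a modest part of the proton spin, the polarized gluon density $\Delta G(x,Q^2)$ has been a central goal of spin physics. Inclusive deep inelastic scattering (DIS) sees it through the scaling violations of $g_1$. The most accurate data lie at low $Q^2$, where power corrections also violate scaling.

Leader, Sidorov and Stamenov (LSS) [2] fitted the world data with a higher twist term $h(x)/Q^2$, neglecting the $Q^2$ dependence of $h$. They found that the precise CLAS data reduce the errors on $h$, and through it the errors on the parton densities. They also found that positive, negative and sign-changing gluon densities fit equally well.

RHIC data have since favored a positive $\Delta G$ at moderate $x$ [3]. The negative solutions found without positivity constraints [4] were rejected using the positivity of cross sections [5], and using a combination of jet, lattice and large-$x$ DIS data [6,7]. Reviews are given in [8]. The JAM analysis [7] still takes the higher twist in $g_1$ to be a function of $x$ divided by $Q^2$. In the unpolarized case it is recognized that the assumed $Q^2$ dependence can be traded against the gluon [9], and the effect is estimated by comparing two forms [9,10].

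In this paper we replace such forms by the whole class of bounded analytic remainders and obtain matching upper and lower bounds on the gluon error. This turns the ambiguity observed in [2] for one data set and one parametrization into a quantitative law for data of any accuracy.

Several ingredients are due to others. The analyticity of moments in $Q^2$ is discussed in [11], and complex-plane bounds on the remainder of the operator product expansion in [12]. We use Pick's interpolation theorem and Sarason's link between interpolation and the Volterra operator [13]. Pick's theorem has also been applied to lattice spectral functions [14]. The loss of digits in analytic continuation is studied in [15], where the result for a half-strip already suggests a logarithmic law. To our knowledge the sharp laws below, and their application to the gluon, are new.

## II. QCD description of the data

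We use $n_f=3$, $a=\alpha_s/2\pi$ and $da/d\ln Q^2=-ba^2+\dots$, with $b=9/2$. Only the isoscalar structure function $g_1^N=(g_1^p+g_1^n)/2$ involves the gluon. At leading order (LO) it equals $\Delta\Sigma/9+\Delta q_8/36$. Define

$$\Gamma(Q)=\int_0^1 dx\,x^2 g_1^N(x,Q^2),\qquad G=\int_0^1dx\,x^2\Delta G(x,Q_0^2),\tag{1}$$

with the elastic term included in $\Gamma$. A positive value of $G$ excludes a negative gluon density. We use the third moment because the gluon decouples from the first.

The LO anomalous dimensions for this moment [16] are

$$\gamma_0=\gamma_{qq}=-\tfrac{25}{9},\quad \gamma_{qg}=\tfrac12,\quad \gamma_{gq}=\tfrac59,\quad \gamma_{gg}=-\tfrac{11}{2},$$

where $\gamma_0$ is the non-singlet one. The singlet eigenvalues are $\gamma_\pm=(-149\pm\sqrt{2761})/36$. The exponents $d_\sigma=-\gamma_\sigma/b$ are $d_0=0.617$, $d_+=0.595$ and $d_-=1.244$.

Since $d_--d_+$ is not an integer, the solution of the evolution equations at any fixed order gives the leading twist term

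$$L_0=\sum_{\sigma=0,\pm}c_\sigma\,a^{d_\sigma}R_\sigma(a),\tag{2}$$

with $R_\sigma$ analytic at $a=0$ and $R_\sigma(0)=1$. The three $c_\sigma$ are equivalent to the three input moments. With $a_0=a(Q_0^2)$,

$$G=\rho_+c_++\rho_-c_-,\qquad \rho_-=18(\gamma_--\gamma_0)\,a_0^{d_-}[1+O(a_0)].\tag{3}$$

We take $Q_0$ in the perturbative region, so that $\rho_-\neq0$.

For the full moment we write

$$\Gamma(Q)=L_0+\sum_{j=1}^{J-1}\frac{L_j}{Q^{2j}}+\frac{r(Q)}{Q^{2J}}.\tag{4}$$

The $L_j$ are the power corrections that one chooses to model, including target mass terms if desired. Each has the form (2), with $n_j$ free coefficients and $n_j$ distinct real exponents. We put $n_0=3$.

Let $\mathcal D$ be the half-plane $\mathrm{Re}\,Q>Q_*$, where $Q_*>0$ lies to the right of the Landau singularities. The modelled functions are analytic on its closure and grow at most as powers of $\ln|Q|$. Our one hypothesis on the remainder is

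$$r\ \text{is analytic in }\mathcal D,\ \text{real for real }Q,\ \text{and}\ |r|\le H.\tag{5}$$

Analyticity follows from the Deser–Gilbert–Sudarshan representation [11]. The bound is an assumption, and $H$ is an input.

For $J=1$, $r$ is the moment of $h(x,Q^2)$, and its $Q^2$ dependence is otherwise free. The treatment in [2,7] corresponds to $J=2$, a constant $L_1$ and $H=0$.

Suppose $\Gamma$ is measured on a set $E$ of scales with error at most $\epsilon$. Define

$$\delta(E,\epsilon)=\sup\{|G|:\ \text{(4) and (5) hold, and }|\Gamma|\le\epsilon\text{ on }E\}.\tag{6}$$

By a standard argument [17], this is the smallest worst-case error that any method of extracting $G$ can have. Half the difference of two solutions fitting the same data satisfies the conditions in (6), so the midpoint of the allowed range of $G$ is in error by at most $\delta$. Conversely, any solution in (6) and its negative fit the same data.

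## III. Results of analysis

### A. Impact of data at a finite number of scales

Consider exact data $\Gamma_i$ at distinct scales $Q_1,\dots,Q_m>Q_*$, and put

$$z=Q-Q_*,\qquad z_i=Q_i-Q_*,\qquad S=\sum_i z_i .$$

Let $T$ be the lower triangular matrix

$$T_{ii}=z_i,\qquad T_{ij}=2\sqrt{z_iz_j}\quad(i>j).\tag{7}$$

Given real numbers $f_i$, let $f(T)$ be the matrix with the eigenvectors of $T$ and the eigenvalues $f_i$. Norms of matrices are operator norms.

**Result 1.** *The smallest bound on an analytic $r$ with $r(Q_i)=f_i$ is $\|f(T)\|$. Hence a set of coefficients in (4) is compatible with the data if and only if*

$$\|f(T)\|\le H,\qquad f_i=Q_i^{2J}\Big[\Gamma_i-\sum_{j=0}^{J-1}\frac{L_j(Q_i)}{Q_i^{2j}}\Big].\tag{8}$$

*Proof.* By Pick's theorem [13], an interpolant bounded by $H$ in the half-plane exists if and only if the matrix $(H^2-f_if_j)/(z_i+z_j)$ is positive semidefinite. Averaging $r(Q)$ with $\overline{r(\bar Q)}$ makes it real on the real axis.

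Now $T+T^\dagger=vv^\dagger$, with $v_i=\sqrt{2z_i}$. The eigenvectors $e_i$ of $T$ therefore obey $(z_i+z_j)\,e_i\cdot e_j=(v\cdot e_i)(v\cdot e_j)$. Taking $i=j$ shows that $v\cdot e_i\ne0$, so we may normalize to $v\cdot e_i=1$. Pick's matrix is then the quadratic form of $H^2-f(T)^\dagger f(T)$ in the basis $e_i$. ∎

Condition (8) is convex in the fit parameters and can be imposed directly in a moment analysis.

To interpret $T$, let $Vg(t)=\int_0^tg$ be the Volterra operator on $L^2(0,1)$. Divide $(0,1)$ into consecutive cells of lengths $z_i/S$, and let $P$ project on functions constant in each cell. In the orthonormal basis of step functions, $X=PVP$ has the matrix $T/2S$.

The kernels of $X$ and $V$ differ only on the diagonal cells, and there by $\pm\frac12$. Using the Hilbert–Schmidt norm and $\|V\|=2/\pi$, we get

$$\|X-V\|\le\tfrac12\sqrt{\max_i z_i/S},\qquad \|T\|\le 4S/\pi.\tag{9}$$

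As an illustration, take $J=1$ and replace the leading twist term by a constant $A$. By (8) its uncertainty is $H/\|(Q_*+T)^2\|$, which for one point is $H/Q_1^2$. For many points it approaches $H/(4S^2\|V^2\|)$. Here $\|V^2\|=\eta^{-2}$, where $\eta=1.875$ is the first root of $\cos\eta\cosh\eta=-1$ [18]. Thus many exact measurements are worth a single one at

$$Q_{\rm eff}\simeq 2S/\eta=1.07\sum_i(Q_i-Q_*).\tag{10}$$

The same sum controls the gluon.

**Result 2.** *Let $Z=2S$ and $a_Z=a(Z^2)$. As $S\to\infty$ with $\max_iz_i/S\to0$,*

$$\delta(\{Q_i\},0)=[1+o(1)]\;\mathcal C\,|C_g|\,\frac{H}{Z^{2J}\,a_Z^{2+d_-}}.\tag{11}$$

*Here $C_g=\rho_-/[2(\gamma_0-\gamma_-)(\gamma_+-\gamma_-)]$, and $\mathcal C$ is the finite positive number*

$$\mathcal C=\max\Big\{p_{02}:\ \Big\|\sum_{j=0}^{J-1}\sum_{k=0}^{n_j-1}p_{jk}\,V^{2J-2j}\ln^kV\Big\|\le1\Big\}.\tag{12}$$

At LO, $|C_g|=3.08\,a_0^{d_-}$. In the proof, $C$ denotes constants independent of $Z$, and scales are in GeV.

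*Proof. (i) A basis adapted to the scale $Z$.* Take any sum $L=\sum_\sigma c_\sigma a^{d_\sigma}R_\sigma(a)$ of $n$ terms with distinct exponents. Put

$$\zeta=Q/Z,\qquad y=(a_Z-a)/(2ba_Z^2).$$

The first $n$ Taylor coefficients $p_k$ of $L$ in $y$ satisfy

$$\sum_\sigma\Big[\binom{d_\sigma}{k}+O(a_Z)\Big]c_\sigma a_Z^{d_\sigma}=\frac{p_k}{(-2ba_Z)^k},\qquad k=0,\dots,n-1.\tag{13}$$

The matrix of binomial coefficients is of Vandermonde type and is invertible. For large $Z$ the $p_k$ are therefore coordinates, and we write $L=\sum_kp_k\ell_k$. Also $|c_\sigma|a_Z^{d_\sigma}\le C|p|\,a_Z^{1-n}$.

In the part of $\mathcal D$ where $|\ln|\zeta||\le\frac14\ln Z$, the running of the coupling gives

$$|a/a_Z-1|<\tfrac12,\qquad y=(a/a_Z)\ln\zeta\,[1+O(a_Z)].$$

Taylor's formula then gives $\ell_k=y^k+O(a_Z|y|^n)$.

In the rest of $\mathcal D$, $\ell_k$ is bounded by powers of $\ln Z$ and $|\ln|Q||$, both of which are at most $5|\ln|\zeta||$. Hence

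$$\ell_k\to\ln^k\zeta,\qquad |\ell_k|\le C(1+|\ln\zeta|)^C\ \text{ throughout }\mathcal D.\tag{14}$$

The convergence is uniform for $\zeta$ away from $0$ and $\infty$. We apply this construction to each $Z^{-2j}L_j$, obtaining coordinates $p_{jk}$ and functions $\ell_{jk}$.

*(ii) The gluon in this basis.* For $L_0$, solving (13) gives

$$c_\sigma a_Z^{d_\sigma}=\frac1{(2ba_Z)^2}\Big[\frac{2p_{02}}{\prod_{\sigma'\ne\sigma}(d_\sigma-d_{\sigma'})}+O(a_Z|p|)\Big].$$

Since $d_->d_+$, the term $\rho_-c_-$ dominates in (3), and

$$G=C_g\,a_Z^{-2-d_-}\,[\,p_{02}+o(|p|)\,].\tag{15}$$

*(iii) The limit of the constraint.* Put $u=z/Z$, so that $\zeta=u+Q_*/Z$, and define $\varphi_{jk}(u)=\zeta^{2J-2j}\ell_{jk}$. For vanishing data, (8) reads

$$\Big\|\sum p_{jk}\,\varphi_{jk}(T/Z)\Big\|\le H/Z^{2J}.\tag{16}$$

By (14), $\varphi_{jk}/(1+u)^{2J+1}$ converges uniformly on $\mathrm{Re}\,u\ge0$ to $u^{2J-2j}\ln^ku/(1+u)^{2J+1}$. The limit is continuous on the closed half-plane, including at infinity.

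We use von Neumann's inequality [19] in the following form. If $Y+Y^\dagger\ge0$, and $\varphi$ is analytic in the half-plane and continuous on its closure including infinity, then $\|\varphi(Y)\|\le\sup|\varphi|$. Such a $\varphi$ is a uniform limit of polynomials in $(1-u)/(1+u)$, so $\varphi(Y)$ is norm continuous in $Y$.

Both $X$ and $V$ satisfy $Y+Y^\dagger\ge0$, and $X\to V$ by (9). It follows that

$$\varphi_{jk}(X)\to V^{2J-2j}\ln^kV\quad\text{in norm.}$$

The operator $X$ is the direct sum of $T/Z$ and zero, and $\varphi_{jk}(0)\to0$. So the norm in (16) converges to the norm in (12), uniformly for $|p|=1$.

Finally, $V^s$ is convolution with $t^{s-1}/(s-1)!$, and $V^s\ln^kV$ is its $k$-th derivative in $s$. The kernels in (12) are therefore distinct powers of $t$ times polynomials of degree $k$ in $\ln t$, and are linearly independent. The limit is thus a norm on $p$. The allowed set of $Z^{2J}p/H$ converges to its unit ball, and (15) gives (11). ∎

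All the coefficients of the extremal solution in (4) tend to zero as $S\to\infty$. Its parton moments can therefore be realized by small smooth changes of any input densities lying strictly inside the positivity bounds. Imposing positivity does not improve (11).

### B. Impact of the accuracy of the data

Now let $\Gamma$ be known to accuracy $\epsilon$ throughout a window $E=[Q_{\min},Q_{\max}]$. For $H=0$ the model has finitely many parameters, and the error on $G$ is proportional to $\epsilon$. Any $H>0$ changes this.

Put $z_-=Q_{\min}-Q_*>0$ and $z_+=Q_{\max}-Q_*$. Let $K$ and $K'$ be the complete elliptic integrals of modulus $z_-/z_+$ and of the complementary modulus.

**Result 3.** *As $\epsilon\to0$ at fixed $H>0$, $\delta(E,\epsilon)$ is given by the right-hand side of (11) with*

$$Z=\kappa\ln\frac1\epsilon,\qquad \kappa=\frac{Q_{\max}-Q_*}{K}.\tag{17}$$

*In particular,*

$$\delta(E,\epsilon)\sim\text{const}\times H\,\frac{[\ln\ln(1/\epsilon)]^{2+d_-}}{[\ln(1/\epsilon)]^{2J}}.\tag{18}$$

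*Proof.* Let $\varrho(z,z')=|z-z'|/(z+z')$. Consider the probability measure on $[z_-,z_+]$

$$d\mu=\frac{z_+\,dz}{K'\sqrt{(z^2-z_-^2)(z_+^2-z^2)}}.$$

Its Green potential $-\int\ln\varrho\,d\mu$ takes the constant value $c=\pi K/K'$ on the interval, so it is the equilibrium measure. Direct integration gives $2\int z\,d\mu=\pi z_+/K'=\kappa c$.

Choose $z_1,\dots,z_m$ in the interval to maximize $\prod_{i<j}\varrho(z_i,z_j)$. By the Fekete–Tsuji theorem [20], as $m\to\infty$ these points are distributed according to $\mu$, and the geometric mean of the $\varrho(z_i,z_j)$ tends to $e^{-c}$. Thus $2S=[\kappa c+o(1)]\,m$.

Define

$$B(z)=\prod_j\frac{z-z_j}{z+z_j},$$

and let $B_i$ be the same product without the $i$-th factor. All these functions are bounded by 1 in $\mathcal D$.

Maximality of the product implies $|B_i(z)|\le|B_i(z_i)|$ on the window. We also have $|B|\le|B_i|$ for every $i$. The smallest $|B_i(z_i)|$ is at most their geometric mean, and $\int\ln|B_i|\,d\mu=-c(m-1)$. Together these facts give

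$$\max_E|B|\le e^{-[c+o(1)]m},\qquad |B_i(z_i)|\ge e^{-c(m-1)}.\tag{19}$$

Fix a small $\theta>0$.

*Lower bound.* Take $m\simeq(1+\theta)\ln(1/\epsilon)/c$, and take the extremal solution of Result 2 for these points. Its coefficients tend to zero and $|r|\le H$, so $|\Gamma|\le C$ in $\mathcal D$. Since $\Gamma$ vanishes at the points, the maximum principle gives $|\Gamma|\le C|B|$. By (19) this is below $\epsilon$ on the window for small $\epsilon$. Hence $\delta(E,\epsilon)\ge\delta(\{Q_i\},0)$.

*Upper bound.* Take $m\simeq(1-\theta)\ln(1/\epsilon)/c$, and take any solution with $|\Gamma|\le\epsilon$ on the window. Subtract from $r$ the function

$$\sum_i Q_i^{2J}\,\Gamma(Q_i)\,\frac{B_i(z)}{B_i(z_i)}.$$

By (19) it is bounded in $\mathcal D$ by $Cm\epsilon^\theta$, which tends to zero. The new solution has the same $G$, vanishes at all the $Q_i$, and has a remainder bounded by $H+o(1)$. Since $\delta(\{Q_i\},0)$ is proportional to $H$, we get $\delta(E,\epsilon)\le[1+o(1)]\,\delta(\{Q_i\},0)$.

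In the two cases $2S\simeq(1\pm\theta)\kappa\ln(1/\epsilon)$. Applying Result 2 and letting $\theta\to0$ completes the proof. ∎

Asymptotically, each further decimal digit of accuracy adds only $\kappa\ln10/\eta$ to the effective scale (10). With $Q_*=0.5$ GeV this is 1.3 GeV for the CLAS range, $1\le Q^2\le5$ GeV$^2$. It is 7.4 GeV for $1\le Q^2\le100$ GeV$^2$. Modelling more twists raises the power $2J$, but the law remains logarithmic.

One may doubt that the bound (5) holds close to the timelike axis [12]. Weakening it can only increase $\delta$, so our lower bounds survive. If it is assumed only in the sector $|\arg(Q-Q_*)|<\pi/2\nu$, with $\nu>1$, the proofs go through with $z=(Q-Q_*)^\nu$ and $Z=(2S)^{1/\nu}$. The power $2J$ in (18) then becomes $2J/\nu$.

Nor does it help to require that the remainder have an asymptotic expansion of the form dictated by QCD. Multiply $r$ by $e^{-\sqrt{Q/R}}$, and restore its values at the $Q_i$ with multiples of $B_ie^{-\sqrt Q}$. For large $R$ the bound increases arbitrarily little, while the new $r$ falls faster than any power of $Q$. Only a further uniform bound, such as (5) with larger $J$, reduces the error.

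### C. The sign of the gluon polarization

Actual data resolve $x$, and one might hope that this removes the ambiguity. Take two sets of parton densities, for instance with opposite signs of $\Delta G$. Both may obey positivity and the sum rules. Let $D(x,Q)$ be the difference of their leading twist predictions for $g_1$, and put

$$\bar D(x)=\sup_{Q\in\mathcal D}|D(x,Q)|.$$

This is finite whenever the inputs differ by a smooth function supported inside $0<x<1$. The Mellin transform of such a function falls faster than any power of $|N|$. On a contour far enough to the right, the evolution factor grows at most as a power of $|N|$, uniformly in $\mathcal D$. Indeed, the LO evolution to large real $Q$ is contracting, the higher orders are $O(a^2\ln|N|)$ and integrable in $\ln Q^2$, and the remaining path in $\ln Q^2$ has bounded length.

**Result 4.** *For any scales $Q_1,\dots,Q_m$, there is a remainder $r(x,Q)/Q^{2J}$, analytic in $\mathcal D$, which makes the two sets give identical $g_1$ at all $x$ and all $Q_i$, and which satisfies*

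$$|r(x,Q)|\le(Q_*+4S/\pi)^{2J}\,\bar D(x).\tag{20}$$

*On a whole window the two predictions can be made to agree within $\epsilon\bar D(x)$, with $Q_*+4S/\pi$ replaced by $[2\kappa/\pi+o(1)]\ln(1/\epsilon)$.*

*Proof.* By Result 1 and (9), there is an analytic $\phi$ with $\phi(Q_i)=Q_i^{2J}$ and

$$|\phi|\le\|(Q_*+T)^{2J}\|\le(Q_*+4S/\pi)^{2J}.$$

Set $r=-\phi(Q)D(x,Q)$. The total difference in $g_1$ is $D\,(1-\phi/Q^{2J})$, which vanishes at every $Q_i$. By the maximum principle its modulus elsewhere is at most $\bar D\,(1+\sup|\phi|/Q_*^{2J})\,|B|$. For a window, choose the points of Sec. III B. The prefactor grows only as a power of $m$, so (19) gives the second statement. ∎

Thus resolving $x$ cannot improve the power of $S$ or of $\ln(1/\epsilon)$ found for the moment. Suppose the remainder is bounded by $H$ at the measured values of $x$. To detect a change of $\Delta G$ with fixed shape and small amplitude $\lambda$, one then needs

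$$\ln(1/\epsilon)\gtrsim(H/\lambda)^{1/2J}.\tag{21}$$

The required accuracy is exponentially small in a power of $1/\lambda$.

The limit (11) is approached only logarithmically, so at present scales the exact criterion (8) should be used. We evaluate it for one example at LO, with $J=1$, $\Lambda=0.2$ GeV, $Q_0=1$ GeV and $Q_*=0.5$ GeV.

Shift $G$ by $\delta G$, and shift the third moments of both $\Delta\Sigma$ and $\Delta q_8$ by $-0.05\,\delta G$. This leaves the input strange sea unchanged. With $E_\sigma=(a/a_0)^{d_\sigma}$, the leading twist moment changes by $(K_g-0.05K_q)\,\delta G$, where

$$K_g=\frac{E_+-E_-}{18(\gamma_+-\gamma_-)},\qquad K_q=\frac{(\gamma_0-\gamma_-)E_++(\gamma_+-\gamma_0)E_-}{9(\gamma_+-\gamma_-)}+\frac{E_0}{36}.$$

**Table I.** Values at four scales spanning the CLAS range, with $f=Q^2(K_g-0.05K_q)$.

| $Q$ [GeV] | 1.0 | 1.4 | 1.8 | 2.2 |
|---|---|---|---|---|
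| $10^3K_g$ | 0 | 1.9695 | 2.8913 | 3.4207 |
| $K_q$ | 0.138889 | 0.123554 | 0.114664 | 0.108675 |
| $10^3f$ [GeV$^2$] | −6.944 | −8.248 | −9.208 | −9.743 |

The off-diagonal elements of $f(T)$ follow from $f(T)\,T=T\,f(T)$. One finds

$$f(T)=10^{-3}\begin{pmatrix}-6.9&0&0&0\\-4.4&-8.2&0&0\\-1.4&-5.2&-9.2&0\\7.3&3.9&-4.0&-9.7\end{pmatrix}\text{GeV}^2.$$

Its Hilbert–Schmidt norm, which bounds $\|f(T)\|$, is below $0.021$ GeV$^2$.

A shift $\delta G=-0.05$ is therefore invisible in *exact* values of $\Gamma$ at all four scales once $H\ge1.1\times10^{-3}$ GeV$^2$. For comparison, $0.05$ is the entire third moment of a gluon density with first moment $0.4$ concentrated near $x=0.35$. The bound $1.1\times10^{-3}$ GeV$^2$ is the third moment of a uniform change of $h(x)$ by $0.008$ GeV$^2$ over $x<0.75$. That change is smaller than every error on $h$ in Table II of [2].

## IV. Summary

We have determined what inclusive polarized DIS can say about the gluon when the $Q^2$ dependence of the higher twist is not assumed. At any fixed order, the allowed third moments are given exactly by the matrix inequality (8). The smallest possible error is given asymptotically by (11), where the controlling scale is twice the sum of the $Q_i-Q_*$ for exact data, and $\kappa\ln(1/\epsilon)$ for a window measured with accuracy $\epsilon$.

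The proportionality between experimental errors and the gluon error in conventional fits is therefore a property of the higher twist ansatz. Without that ansatz, the sign ambiguity found by LSS recedes only logarithmically as low-$Q^2$ data improve, and positivity does not remove it. A wider range in $Q^2$ is far more effective than higher precision.

We have not performed a new fit, and the size $H$ of the remainder must be supplied from elsewhere. The upper bounds on the error assume (5), and they leave aside missing higher orders and the unmeasured range of $x$. The lower bounds are unaffected by these additional uncertainties. Our results concern inclusive DIS alone and do not contradict the evidence from RHIC and the lattice for a positive gluon polarization.

## References

[1] J. Ashman et al., Phys. Lett. B **206**, 364 (1988).

[2] E. Leader, A. V. Sidorov and D. B. Stamenov, Phys. Rev. D **75**, 074027 (2007), hep-ph/0612360.

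[3] D. de Florian, R. Sassot, M. Stratmann and W. Vogelsang, Phys. Rev. Lett. **113**, 012001 (2014).

[4] Y. Zhou, N. Sato and W. Melnitchouk, Phys. Rev. D **105**, 074022 (2022).

[5] D. de Florian, S. Forte and W. Vogelsang, arXiv:2401.10814.

[6] N. T. Hunt-Smith et al., arXiv:2403.08117.

[7] C. Cocuzza, N. T. Hunt-Smith, W. Melnitchouk, N. Sato and A. W. Thomas, arXiv:2506.13616.

[8] E. R. Nocera, arXiv:2607.24613; W. Melnitchouk, arXiv:2609.19620.

[9] A. Accardi et al., arXiv:2605.31424.

[10] C. Cocuzza, W. Melnitchouk, N. Sato and A. W. Thomas, arXiv:2605.00666.

[11] S. Deser, W. Gilbert and E. C. G. Sudarshan, Phys. Rev. **115**, 731 (1959); W. Wetzel, Nucl. Phys. B **139**, 170 (1978); I. L. Solovtsov and D. V. Shirkov, hep-ph/9909305; O. V. Teryaev, arXiv:1309.1985.

[12] J. Fischer and I. Vrkoč, hep-ph/9908484.

[13] G. Pick, Math. Ann. **77**, 7 (1916); D. Sarason, J. Math. Anal. Appl. **12**, 244 (1965); Trans. Amer. Math. Soc. **127**, 179 (1967).

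[14] T. Bergamaschi, W. I. Jay and P. R. Oare, Phys. Rev. D **108**, 074516 (2023).

[15] L. N. Trefethen, arXiv:1908.11097; Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715.

[16] G. Altarelli and G. Parisi, Nucl. Phys. B **126**, 298 (1977).

[17] C. A. Micchelli and T. J. Rivlin, in *Optimal Estimation in Approximation Theory* (Plenum, 1977).

[18] For norms of functions of $V$, see T. Ransford, Moroccan J. Pure Appl. Anal. **9**, 276 (2023).

[19] J. von Neumann, Math. Nachr. **4**, 258 (1951).

[20] M. Tsuji, *Potential Theory in Modern Function Theory* (Maruzen, 1959); E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).
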